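\documentclass[prl,twocolumn,amsmath,amssymb,floatfix]{revtex4}

\begin{document}
\title{Cities and Search Information: The Limit Set by the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Finding an address takes more information in real cities than in
randomized networks with the same degrees. We ask how much of this
is imposed by two dimensions. For a wide class of sparse degree
sequences we prove that the lowest search information of any city
with $N$ streets is $\log_2(N^2/W)+O(\log\log N)$, where $W$ is the
total degree of the streets in the $h$-index core. We also derive
the large-$N$ behavior of the randomized network. When all degrees
are equal, every large city needs asymptotically at least twice the
information of its random counterpart. For power laws with exponent
$2<\gamma\le3$ the best city instead beats the random network.
\end{abstract}

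\maketitle

The parts of a complex system must be able to find each other, and
the space in which the system is built limits how easy this can be
made. An airline may connect any two airports, whereas streets that
run across each other have to meet. Rosvall, Trusina, Minnhagen and
Sneppen \cite{city} mapped streets to nodes and intersections to
links, and measured the search information $S$ needed to locate a
street. In every city they studied, $S$ exceeded its value $S_r$ in
a random network with the same degrees, and they concluded that
cities are not optimized for communication. As they pointed out,
the randomization ignores the plane. The measure has since been
computed for model networks \cite{search}, approximated
\cite{subway,yin}, and applied to public transport
\cite{subway,lost}. To our knowledge it has remained unknown how low
$S$ can be in a city, and hence whether $S>S_r$ could have been
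avoided. Here we determine the optimum and compare it with $S_r$.

Imagine a planner who is given $N\ge2$ streets, is told how many
others each must meet, and may otherwise draw them freely. A street
is any continuous curve in the plane, and two streets are linked if
they share a point. We call the resulting network a city if it is
connected. Such networks are known as string graphs
\cite{matousek}. For a path $\pi$ and nodes $s\ne t$ put
\begin{equation}
w(\pi)=\prod_{j\ {\rm interior}}\frac1{k_j-1},\qquad
\mu(s,t)=\sum_{\pi}w(\pi),
\end{equation}
where $k_j$ is the degree of $j$ and the sum is over the shortest
paths from $s$ to $t$. The search information of Ref.~\cite{city} is
\begin{equation}
S(s\to t)=\log\frac{k_s}{\mu(s,t)},\quad
S=\frac1{N^2}\sum_{s\ne t}S(s\to t).
\end{equation}
Logarithms are to base 2, and $\langle\cdot\rangle$ is an average
over nodes.

One number will summarize the degrees. Order them as
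$k_1\ge k_2\ge\dots$, and let $h$ be their $h$-index \cite{hirsch},
the largest $i$ with $k_i\ge i$. The first $h$ nodes form the core,
with total degree
\begin{equation}
W=k_1+\dots+k_h\ \ge\ h^2 .
\end{equation}
All other nodes have degree at most $h$. We must also keep track of
chains without choices, since a ring of streets has $S\le1$. Let
$q-1$ be the largest number of consecutive nodes of degree 2 on a
path, and let $\ell=q\lceil6\log N\rceil$.

Our first result is that \emph{every city satisfies}
\begin{equation}
\label{lower}
S\ \ge\ \log\frac{N^2}{W}+\langle\log k\rangle-3\log\ell-16 .
\end{equation}
Our second is that this limit can be reached. \emph{Fix
$0<\epsilon\le1$ and $K$. For large $N$, every sequence of positive
degrees with even sum and}
\begin{equation}
\label{cond}
\langle k\rangle\ge2+\epsilon,\qquad
\langle k^{1+\epsilon}\rangle\le K
\end{equation}
\emph{is realized exactly by a city with $q=O(1)$ and
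$S\le\log(N^2/W)+O(\log\log N)$.} Implied constants depend only on
$\epsilon$ and $K$. The minimum over all cities with these degrees
and $q\le\log N$ is therefore
\begin{equation}
\label{main}
S_{\min}=2\log N-\log W+O(\log\log N).
\end{equation}

A caricature city shows what Eq.~(\ref{main}) means. Take a grid
with $g\ge2$ avenues in each direction, and let each avenue carry
$g$ complete binary trees of side streets, each with $T<N/(2g^2)$
nodes. Then $W=4g^2$. Climbing out of a tree has weight at least
$1/T$. Passing between two avenues has weight $(2g-1)^{-2}$ if they
are perpendicular, and $g(2g-1)^{-3}$ if they are parallel. Thus
$\mu=\Omega(g^2/N^2)$ and $S\le\log(N^2/W)+O(1)$. As $g$ grows, this
moves from the value $2\log N$ of the hierarchical city of
Ref.~\cite{city} to the value $\log N$ of the square city. By
Eq.~(\ref{lower}), no rearrangement of the streets does
substantially better.

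To prove Eq.~(\ref{lower}) we show that pairs with large $\mu$ are
joined by short routes, that these routes cannot crowd onto a few
streets, and that in the plane they must nevertheless cross.

We begin with the length of the routes. Direct the links on the
shortest paths from $s$ to $t$ toward $t$, and let $k_j^-$ and
$k_j^+$ be the resulting in- and out-degrees. The products
$F_+(\pi)=\prod_{j\ne t}1/k_j^+$ and
$F_-(\pi)=\prod_{j\ne s}1/k_j^-$ over the nodes of $\pi$ are both
probability distributions on these paths. Yu and Zhu \cite{yu} used
this pair to count shortest paths, sharpening Ref.~\cite{benjamini}.
For our weights,
\begin{equation}
w=\sqrt{F_+F_-}\,\sqrt{k_s^+k_t^-}
\prod_{j\ {\rm interior}}\frac{\sqrt{k_j^-k_j^+}}{k_j-1}.
\end{equation}
Since $k_j^-+k_j^+\le k_j$, a factor in the last product equals 1 if
$k_j=2$ and is at most $1/\sqrt2$ if $k_j\ge3$. Also
$\sum_\pi\sqrt{F_+F_-}\le1$ by the Cauchy--Schwarz inequality. At
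distance $d$ we get
\begin{equation}
\label{far}
\mu(s,t)\le N\,2^{-\lfloor(d-1)/q\rfloor/2},
\end{equation}
a bound of Carne--Varopoulos type \cite{carne}. In particular,
$\mu>N^{-2}$ implies $d\le\ell$.

Next we limit the load on a node $v$. The directed paths with $i$
links before $v$ and $j$ links after it have total weight at most
$k_v$. Indeed, for $i,j\ge1$ the $k_v(k_v-1)$ ways through $v$ each
have weight $1/(k_v-1)$, and the continuations on either side have
total weight at most 1. For $i=0$ or $j=0$ there are $k_v$ choices
of the link at $v$. Summing over $1\le i+j\le\ell$, the undirected
paths of length at most $\ell$ that contain $v$ have total weight at
most $k_v\ell(\ell+3)/4\le k_v\ell^2$.

Now fix $\lambda>N^{-2}$, and let $m$ be the number of unordered
pairs with $\mu\ge\lambda$. For each such pair choose independently
one shortest path, its route, with probability $w/\mu$. The expected
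number $f(v)$ of routes containing $v$ satisfies
\begin{equation}
f(v)\le\kappa k_v,\qquad \sum_vf(v)\le(\ell+1)m,
\end{equation}
with $\kappa=\ell^2/\lambda$. Discard the routes that contain a core
node. The number $m'$ that remain has $E[m']\ge m-\kappa W$. Say
that two routes touch if a node of one equals, or is linked to, a
node of the other. Let $X$ count the touching pairs of remaining
routes that have four distinct end nodes. A node outside the core
has at most $h$ neighbors and has $f\le\kappa h$. By independence,
\begin{equation}
\label{few}
E[X]\le\tfrac12(\ell+1)m\,(h+1)\,\kappa h\le2\ell\kappa Wm .
\end{equation}

The plane gives an opposite inequality. Here we follow
Matou\v{s}ek's use of random routes in string graphs \cite{matousek}
and the sampling proof of the crossing lemma \cite{pachtoth}. Mark a
point on each street, and draw each remaining route as a curve along
its own streets between the marked points of its ends. Routes that
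do not touch give disjoint curves. The van Kampen--Hanani--Tutte
theorem \cite{hanani} states that a graph is planar if it has a
continuous map to the plane in which links without a common end have
disjoint images. Keep each marked point with probability $\rho$, and
keep a route if both its ends are kept. Then delete one route from
each surviving pair counted by $X$. What is left is a planar graph,
with at most three links per node. Taking expectations over this
sampling,
\begin{equation}
\rho^2m'-\rho^4X\le3\rho N .
\end{equation}
If $m\ge8N$ and $m\ge2\kappa W$, the choice $\rho=8N/m$ gives
$E[X]\ge m^3/(512N^2)$. Together with Eq.~(\ref{few}), this shows
that in all cases
\begin{equation}
m\le\max\left\{8N,\ 2\kappa W,\ 32N\sqrt{\ell\kappa W}\right\}.
\end{equation}
Put $B=\log[N^2/(2^{12}\ell^3W)]$ and $\lambda=2^{x-B}$ with
$x\ge0$. The fraction $\phi(x)=2m/N^2$ of ordered pairs with
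$-\log\mu\le B-x$ then obeys
\begin{equation}
\label{tail}
\phi(x)\le\max\{16/N,\ 2^{-x/2}\}.
\end{equation}
Since $\mu\le N$, it vanishes for $x>3\log N$. Integrating over $x$,
and allowing $3(\log N)/N$ for the absent terms $s=t$, we find
\begin{equation}
S\ge B+\langle\log k\rangle-\frac2{\ln2}-\frac{51\log N}{N}.
\end{equation}
This gives Eq.~(\ref{lower}) for $N\ge512$. For smaller $N$ the
right side of Eq.~(\ref{lower}) is negative, because
$\langle\log k\rangle\le\log W$ and $\ell\ge6$. The same proof
allows bridges and tunnels, provided that $h$ and $W$ are computed
from the number of streets that each street meets on the map, with
or without a junction.

To show that the limit is reached we build a city with prescribed
degrees. We use the following drawing rule, a version of a standard
construction \cite{ways}. \emph{A connected network is a city if its
nodes can be divided into cliques whose contraction leaves a planar
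graph.} To see this, draw the contracted graph with a separate arc
for each link between different cliques. Let a street trace out the
point of its clique and its own half of each of its arcs. Two
streets then meet exactly when their nodes are linked. Simple curves
give the same class of networks \cite{matousek}.

We first sort the nodes, regarding a node of degree $k$ as having
$k$ stubs. By Eq.~(\ref{cond}), nodes of degree above $x$ hold at
most $KNx^{-\epsilon}$ stubs. By H\"older's inequality, any $j$
nodes hold at most $j^{\epsilon/(1+\epsilon)}(KN)^{1/(1+\epsilon)}$.
Using this with $j=1$ and then $j=k_1\ge h$ gives
\begin{equation}
\label{J}
W\le J\equiv\sum_{i\le k_1}k_i\le(KN)^{1-\eta},\quad
\eta=\frac{\epsilon^2}{(1+\epsilon)^2}.
\end{equation}
If $n_1$ nodes have degree 1, then
$\sum_{k_i\ge3}(k_i-2)\ge n_1+\epsilon N$. Hence some bounded degree
$a\ge3$ is shared by $\Omega(N)$ nodes. Set aside $cN$ of these,
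other than node 1, as \emph{standard} nodes, with $c=\Theta(1)$ so
small that they hold at most $\epsilon N/2$ stubs. Put
\begin{equation}
b=a-1,\qquad\Lambda=\lceil(\log N)^{2/\epsilon}\rceil,\qquad
r=\Lambda^3 .
\end{equation}
The nonstandard nodes with $3\le k\le\Lambda$, excluding node 1,
still have $\sum(k-2)\ge n_1$ for large $N$. Attach all nodes of
degree 1 to them, leaving each at least two stubs. The number of
stubs a node has left is its \emph{valence}.

Two building blocks will be used. A \emph{bead} consists of $k+1$
nodes of valence $k$, fully connected except for one link. It has
two free stubs and can be inserted into a link or a loop. To
\emph{pad} a link or loop is to insert a bead of standard nodes. A
\emph{district} consists of two mirror-image trees of standard
nodes, with $H$ levels and branching ratio $b$, whose roots are both
linked to the same hub. Each node on level $H$ is joined to its
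mirror image by $b$ parallel \emph{slots}, to be filled later. A
district has $b^H$ slots and at most $2b^H$ tree nodes.

The hubs come from the core. Group the core nodes by parity of
degree and by $\lfloor\log k\rfloor$. Some group has $n$ nodes with
degrees in $[D,2D)$, where $D\ge h\ge n$ and $nD=\Omega(W/\log N)$.
If $n<16r$, node 1 is the only hub, and it receives
$p=\lfloor k_1/2\rfloor$ districts.

If $n\ge16r$, put
\begin{equation}
u=2\left\lfloor\frac n{16r}\right\rfloor,\qquad
\tau=\left\lfloor\frac D{8ru}\right\rfloor\ge1,
\end{equation}
and form from the group $r+1$ cliques $X_0,\dots,X_r$ of $u$ hubs
each. Join every hub of $X_0$ to every hub outside $X_0$ through
$2\tau$ standard nodes, called connectors, each linked to the two
hubs. Pair up the connectors between the same two hubs, and join
each pair by $a-2$ padded links. Give every hub outside $X_0$
$\lfloor D/4\rfloor$ districts, $p=ru\lfloor D/4\rfloor$ in all. No
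hub has used more than $D/8+D/4+D/2$ stubs. Each clique has an even
number of stubs left, since $u$ is even and its members have the
same parity. Pair these stubs within the clique and pad the
resulting links and loops. In both cases
\begin{equation}
\label{p}
W\Lambda^{-O(1)}\le p\le W .
\end{equation}
We take $H$ as large as possible with $M=pb^H\le cN/(a+4)$. There
are then $M=\Theta(N)$ slots.

It remains to place the other nodes. Group those of degree at most
$\Lambda$ into beads as far as possible, keeping standard nodes
together. The nodes left over are \emph{special}, and they hold
$KN\Lambda^{-\epsilon}+O(\Lambda^3)=O(N/\log^2N)$ stubs. Every bead
contains an even number of nodes of odd valence, and tree nodes,
connectors and hubs in cliques come in pairs of equal parity. So the
number of special nodes of odd valence is even, unless there is a
single hub of odd degree. In that case one of them takes the last
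stub of the hub. Put each special node of even valence into its own
slot. Put the remaining ones in pairs into slots, in series, with
two padded links between the members of a pair. Close all unused
stubs of special nodes into padded loops.

Padding and connectors use $O(W+N/\log^2N)=o(N)$ standard nodes, and
the trees use at most $2M$. At least $M$ standard beads are thus
left, and at least $M/2$ slots are empty. Share all remaining beads
evenly among the empty slots, as chains of at least one and at most
$O(1)$ beads. Every node now has its prescribed degree, there are no
loops or multiple links, and $q=O(1)$. Contract each $X_i$ and the
$k-1$ inner nodes of each bead. The result arises from a star or a
single node by adding loops, parallel links and pendant nodes, and
by replacing links with planar pieces that have both terminals on
their boundary. It is planar, so the network is a city.

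We now calculate its search information. Call a node
\emph{ordinary} if it belongs to a tree or a chain, or is a node of
degree 1 attached to a chain. All but $O(N/\log^2N)$ nodes are
ordinary. An ordinary node has degree at most $\Lambda$. It has a
shortest path to its hub that leaves its chain, if any, and climbs a
tree, with weight at least
$b^{-H}\Lambda^{-O(1)}\ge(p/N)\Lambda^{-O(1)}$.

Take ordinary $s$ and $t$ in different districts of a single hub, or
in districts of different cliques. Passing a single hub has weight
at least $1/(2p)$. Hubs in different outer cliques are at distance
4, and are joined by $u(2\tau)^2$ shortest paths through $X_0$.
Including the factors of the two hubs, these have total weight at
least
\begin{equation}
\frac{u(2\tau)^2}{b^2(2D)^3}=\Omega\!\left(\frac1{rp}\right).
\end{equation}
In both cases $\mu(s,t)\ge pN^{-2}\Lambda^{-O(1)}$, and by
Eq.~(\ref{p}),
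\begin{equation}
\label{pair}
S(s\to t)\le\log(N^2/W)+O(\log\Lambda).
\end{equation}

A slot holds $O(\Lambda^2)$ ordinary nodes. The districts of one
clique therefore hold $O(N/\Lambda)$ of them, and so does one
district of a single hub if $p\ge r$. In these cases
Eq.~(\ref{pair}) covers all but a fraction $O(1/\log^2N)$ of the
pairs. The diameter is $O(\log N)$, so any pair costs $O(\log^2N)$
bits, and the exceptions add $O(1)$ to $S$.

In the remaining case of a single hub with $p<r$, all degrees are at
most $2r$ and $W\le4r^2$. Here Eq.~(\ref{pair}) also holds for
ordinary nodes in the same district. A shortest path between them
has at most $2H+O(1)$ nodes. It crosses at most one slot from end to
end, since otherwise we could omit two consecutive crossings and
replace the part between them by its mirror image. All but $O(1)$ of
its nodes are thus standard, and it costs at most
$2\log N+O(\log\Lambda)$ bits. As $\log\Lambda=O(\log\log N)$, this
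completes the proof of Eq.~(\ref{main}).

To compare with the random counterpart, let $S_r$ be the search
information of a uniformly random connected simple network with the
same degrees. From here on we assume that all degrees are at least
3, and that their distribution converges to a limit $P(k)$. Our
third result has two parts. \emph{If $\langle k^{2+\epsilon}\rangle$
stays bounded, then in probability}
\begin{equation}
\label{random}
\frac{S_r}{\log N}\to\sigma_r=
\frac{\langle k(k-1)\log(k-1)\rangle}
{\langle k(k-1)\rangle\,\log\nu},
\end{equation}
\emph{where $\nu=\langle k(k-1)\rangle/\langle k\rangle$ and the
averages are taken in $P$. If instead $P$ has infinite variance, but
$\langle k^{2-\theta}\rangle$ stays bounded for some $0<\theta<1$,
then with probability tending to one}
\begin{equation}
\label{heavy}
S_r\ge(1/\theta-o(1))\log N .
\end{equation}

We use the following known facts. By Eq.~(\ref{J}) and the results
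of Gao and Ohapkin \cite{gao}, a uniform simple network with these
degrees is connected with probability tending to one, so we may drop
that condition. It contains a given path from $s$ to $t$ with
$d=O(\log N)$ links with probability at most
\begin{equation}
\label{go}
(1+o(1))\frac{k_sk_t}{(N\langle k\rangle)^d}
\prod_{j\ {\rm interior}}k_j(k_j-1).
\end{equation}
Further, suppose that a degree distribution converges together with
its second moment and has $\nu>1$. Then the giant component covers
the fraction predicted by the associated branching process, and two
random nodes in it are at distance $(1+o(1))\log N/\log\nu$ with
probability tending to one \cite{hofstad}. If also all degrees are
at least 3, the diameter is $O(\log N)$ \cite{hofstad,fernholz}.
These last facts are stated for the configuration model, and hold
for simple networks because that model is then simple with
probability bounded away from zero \cite{janson}.

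For $\theta<1$, let $Z_\theta(s,t)$ be the sum of $w^\theta$ over
all paths from $s$ to $t$ with at most $d_*=O(\log N)$ links.
Summing Eq.~(\ref{go}) over the nodes of the path, we have for a
random pair
\begin{equation}
\label{Z}
E[Z_\theta]=O\!\left(\frac{d_*\nu_\theta^{d_*}}N\right),\quad
\nu_\theta=\frac{\langle k(k-1)^{1-\theta}\rangle}{\langle k\rangle}.
\end{equation}
If the distance from $s$ to $t$ is at most $d_*$, then
$\mu^\theta\le Z_\theta$ for \emph{either sign} of $\theta$. For
$0<\theta<1$ this is subadditivity. For $\theta<0$ it follows from
$\mu\ge w(\pi)$ for any one shortest path $\pi$. By Markov's
inequality, for every $\delta>0$, all but a vanishing fraction of
the pairs within distance $d_*$ satisfy
\begin{equation}
\label{both}
\theta\,(-\log\mu)\ge(1-\delta)\log N-d_*\log\nu_\theta .
\end{equation}

For Eq.~(\ref{random}), take $d_*=(1+\delta)\log N/\log\nu$ and
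$|\theta|<\min(\epsilon,1)$, so that $\nu_\theta$ converges.
Dividing Eq.~(\ref{both}) by $\theta\log N$ gives a lower bound on
$-\log\mu/\log N$ for $\theta>0$ and an upper bound for $\theta<0$.
As $\delta\to0$ the bound becomes
$(\log\nu-\log\nu_\theta)/(\theta\log\nu)$, which tends to
$\sigma_r$ as $\theta\to0$ from either side. The term $\log k_s$ has
bounded average. To control the exceptional pairs, use Eq.~(\ref{Z})
with a fixed $\theta<0$ and with $d_*$ equal to the bound on the
diameter. The sum of $Z_\theta$ over all pairs is then $N^{O(1)}$
with probability tending to one, so every pair has
$0\le S(s\to t)=O(\log N)$. The exceptions add $o(\log N)$, and
Eq.~(\ref{random}) follows.

For Eq.~(\ref{heavy}) we show that, for any $\delta>0$, a fraction
at least $1-\delta$ of the pairs lie within distance $\delta\log N$.
Fix a large $Q$ and condition on all links that have an end of
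degree above $Q$. The rest is a uniform simple network with residual
degrees at most $Q$, and it has lost only $O(NQ^{\theta-1})$ stubs.
As $Q\to\infty$, its limiting degree distributions and their means
approach those of $P$. Its $\nu$ therefore diverges, and its giant
fraction tends to 1, because the branching process of $P$ always has
at least two offspring. The distance formula now gives the claim. It
applies uniformly in the residual degrees, since any sequence of
distributions on $\{0,\dots,Q\}$ has a convergent subsequence. We
use Eq.~(\ref{both}) with $d_*=\delta\log N$, note that $\nu_\theta$
is bounded and that the other pairs have $S(s\to t)\ge0$, and let
$\delta\to0$. This proves Eq.~(\ref{heavy}).

We can now tell when the plane forces $S>S_r$. If
$W=N^{\omega+o(1)}$, the best city has
$S_{\min}/\log N\to\sigma_{\min}=2-\omega$. When
$\sigma_r<2-\omega$, every large city with the given degrees is
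harder to navigate than its random counterpart. When
$\sigma_r>2-\omega$, some city is easier. For example, if all
degrees equal a fixed $k\ge3$, then $\sigma_{\min}=2$ and
$\sigma_r=1$, so every city has $S\ge(2-o(1))S_r$.

For a power law with exponent $\gamma>2$, meaning
$k_i=\Theta((N/i)^{1/(\gamma-1)})$, we have $h=\Theta(N^{1/\gamma})$
and $W=\Theta(N^{2/\gamma})$, so that
\begin{equation}
\sigma_{\min}=2-2/\gamma .
\end{equation}
A steep law behaves like the regular case. For $P(k)\propto k^{-5}$
on $k\ge3$ one has $\nu>2.88$ and
$\langle k(k-1)^2\rangle/\langle k(k-1)\rangle<4.56$. Jensen's
inequality in Eq.~(\ref{random}) gives $\sigma_r<1.44$, which is
below $\sigma_{\min}=1.6$. For $2<\gamma<3$, on the other hand,
Eq.~(\ref{heavy}) holds for every $\theta\in(3-\gamma,1)$, and
\begin{equation}
\frac{S_r-S_{\min}}{\log N}\ge
\frac{(\gamma-2)(2\gamma-3)}{\gamma(3-\gamma)}-o(1).
\end{equation}
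At $\gamma=2.4$, an exponent studied numerically in
Ref.~\cite{search}, the best city needs $\frac76\log N$ bits to
leading order, while the random network needs at least
$\frac53\log N$. At $\gamma=3$ the ratio $S_r/\log N$ diverges,
whereas $\sigma_{\min}=\frac43$.

We have found the lowest search information that the plane permits
for given street degrees, up to $O(\log\log N)$ bits. The result
concerns large $N$. For a few thousand streets the correction terms
in Eq.~(\ref{lower}) outweigh the leading one, so it gives no
numerical verdict on the particular cities of Ref.~\cite{city}. Our
general construction uses curved streets, and for $2<\gamma<3$ we
have bounded $S_r$ only from below.

Within these limits, the meaning of an observed $S>S_r$ depends on
the degree distribution. For the narrow distributions above it is a
consequence of geometry, which even the best planner cannot avoid.
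For power laws with $2<\gamma\le3$ it is avoidable, and a large city
with $S>S_r$ lies at least a constant multiple of $\log N$ bits
above the optimum. In both cases the benchmark for a city is
$\log(N^2/W)$.

\end{document}
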